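\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\overhead}{2^{\Oh(\sqrt{\log n \log \log n})}}

\begin{document}

\title{Approximating the Hamming Distance between\\ Compressed Texts in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large collections of similar sequences are usually kept compressed, and we would like to measure how much two of them differ without decompressing either. Lifshits (2007) proved that computing the Hamming distance between two strings given by straight-line programs is \#P-complete. Ganesh et al.\ (2022) showed how to compute it in $\Ot(r \sqrt{n})$ time, where $r$ is the number of rules and $n$ is the length of the strings. The best previous bound we know for approximating it also contains a $\sqrt{n}$ term. In this paper we give a randomized algorithm that, from LZ77 parses with $z$ phrases in total, computes a $(1 \pm \epsilon)$-approximation in $z \cdot \overhead / \epsilon^2$ time. For constant $\epsilon$, this is within a factor of $n^{o(1)}$ of the time needed to read the input. The same bound holds for straight-line programs, for the $\ell_1$ distance between compressed integer vectors and, more generally, for any polynomially bounded integer metric on the alphabet.
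\end{abstract}

\section{Introduction} \label{sec:intro}

Genome collections, versioned documents and bitmap indexes are often so repetitive that their compressed forms are orders of magnitude smaller than the data. Much of that advantage is lost if we must decompress two such objects in order to compare them. The simplest measure of their difference is the Hamming distance, which counts the substitutions between two aligned sequences, or the size of the symmetric difference of two sets stored as bitmaps. Scanning the strings takes time proportional to their length $n$, which can be exponential in the size of the input.

Plandowski~\cite{Pla94} showed that we can test in polynomial time whether two straight-line programs (SLPs) generate the same string. Counting the mismatches is much harder: Lifshits~\cite{Lif07} proved that it is \#P-complete. For SLPs with $r$ rules in total, Abboud, Backurs, Bringmann and K\"unnemann~\cite{ABBK17} gave an algorithm taking $\Ot(r^{1.41} n^{0.593})$ time, where $\Ot$ hides factors polylogarithmic in $n$. They also showed that, under the $k$-SUM conjecture, exact algorithms cannot avoid a polynomial dependence on $n$. Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS22} then reduced the time to $\Ot(r \sqrt{n})$.

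Ganesh et al.\ also studied how much approximation helps when comparing compressed strings, and gave an approximation scheme for edit distance taking $\Ot(r^{4/3} n^{2/3})$ time. For Hamming distance, the best approximation bound we know comes from combining two standard methods. We list up to $\sqrt{n} / \epsilon$ mismatches with longest-common-extension queries~\cite{BGCSVV17}; if there are more, then $\Oh(\sqrt{n} / \epsilon)$ random positions give a $(1 \pm \epsilon)$-approximation. This takes $\Ot(r + \sqrt{n} / \epsilon)$ time, and it is stuck when there are about $\sqrt{n}$ mismatches, too many to list and too few to hit. To our knowledge it has remained open whether approximation can remove the polynomial dependence on $n$. There is reason for doubt: it is NP-complete to decide whether two compressed binary strings have a 1 in a common position~\cite{Loh06,Lif07}, so approximating their inner product to within any factor is NP-hard.

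In work on random access and pattern matching, Gagie, Gawrychowski, Hoobin and Puglisi~\cite{GGHP11} introduced the \emph{block graph}, a forerunner of the block tree~\cite{BCG21} (see~\cite{DK26} for the current bounds on random access). Their key idea is that, if the LZ77 parse of a string has $z$ phrases, then at every scale $\Oh(z)$ overlapping blocks contain all its distinct substrings of that scale. Any other occurrence can be replaced by a pointer into one of those blocks and an offset. Applied directly to a comparison, this idea also stops at $\sqrt{n}$. If we cut two strings into aligned pieces of length $\ell$, then there are $n / \ell$ pairs of pieces and, because of the offsets, up to about $z^2 \ell$ kinds of pairs. Around $\ell = \sqrt{n}$, therefore, the pairs can be distinct even though each string is highly repetitive.

\paragraph{Our Contribution.}
We show how to approximate the Hamming distance to within a factor of $1 \pm \epsilon$ in $z \cdot \overhead / \epsilon^2$ time. This replaces the $\sqrt{n}$ by $n^{o(1)}$ and keeps the dependence on the compressed size linear. For constant $\epsilon$ it determines the complexity of the problem up to a factor of $n^{o(1)}$.

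We descend through the scales as in a block graph, carrying a weighted list of pairs of substrings. Since the substrings at each scale lie in few blocks, the pairs are the edges of a multigraph with few vertices. We sample the edges, split the sample into trails, and replace each trail by one pair that compares its two ends. By the triangle inequality, this does not increase the total distance, and it does not lose an edge whose distance outweighs all the others. The new pairs need not be aligned in the input; they may even compare a string with a shifted copy of itself. This freedom is what lets us keep the list short.

Several ingredients are borrowed. Sampling at geometrically decreasing rates in order to isolate an item is familiar from~\cite{VV86,IW05}, and related sampling is used for edit distance in~\cite{AKO10}. Balancing a polylogarithmic loss per level against the branching factor is as in Ostrovsky and Rabani's embedding~\cite{OR07}. Decompositions into cycles have been used for other kinds of graph sparsification~\cite{CGPSSW18}, and turning coarse estimates into accurate ones goes back to Sinclair and Jerrum~\cite{SJ89}. We believe that shortcutting trails between blocks is new.

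Section~\ref{sec:pairs} defines pairs and shortcuts. In Section~\ref{sec:coarse} we use them to approximate the distance to within a factor of $n^{o(1)}$, and in Section~\ref{sec:accurate} we reduce that factor to $1 \pm \epsilon$.

\section{Blocks, pairs and shortcuts} \label{sec:pairs}

Nothing is gained by restricting ourselves to Hamming distance, so let $\mu$ be any metric on the alphabet that takes integer values at most $U$, where $1 \leq U \leq n^{\Oh(1)}$, and that we can evaluate in constant time. For strings $u$ and $v$ of equal length, let
\[ \dist(u, v) = \sum_i \mu(u[i], v[i]) . \]
The discrete metric gives the Hamming distance and $\mu(a, b) = |a - b|$ gives the $\ell_1$ distance. We use a word RAM with $\Theta(\log n)$-bit words and access to random words. Logarithms are binary, positions start at 0, and $T[i..j)$ means $T[i] \cdots T[j - 1]$.

We use one published result. Rytter~\cite{Ryt03} showed that, from an LZ77 parse with $z$ phrases or an SLP with $z$ rules for a string of length $n$, we can build in $\Oh(z \log n)$ time an SLP for that string with $\Oh(z \log n)$ binary rules and height $\Oh(\log n)$. Gawrychowski~\cite{Gaw11} extended this to parses with self-references. Adding $\Oh(\log n)$ rules to such an SLP gives us any one substring, or a run of $n^{\Oh(1)}$ copies of a character, and the height remains $\Oh(\log n)$.

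For the rest of this section, let $T$ be a string of length $n^{\Oh(1)}$ given by an SLP with $g$ rules and height $\Oh(\log n)$. The next lemma is the property of block graphs that we need. We derive it from the SLP so that we never have to decompress $T$.

\begin{lemma} \label{lem:blocks}
In $\Oh(g)$ time we can choose at most $g$ positions of $T$, called boundaries, such that, given the endpoints of any substring of $T$ of length at least 2, we can find in $\Oh(\log n)$ time an occurrence of it that contains a boundary.
\end{lemma}

\begin{proof}
We compute the length of each nonterminal's expansion and the position of one of its occurrences in the parse tree, ignoring nonterminals that do not occur. For a rule $X \rightarrow Y Z$, we make a boundary of the position where $Z$ starts in the chosen occurrence of $X$. Given a substring, we descend to the lowest node whose expansion contains it. If that node's rule is $X \rightarrow Y Z$, then the substring contains the first character of $Z$. We return the occurrence at the same offset in the chosen occurrence of $X$.
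\end{proof}

For positions $p$ and $q$ and an interval $J$ of offsets, let
\[ D_J(p, q) = \sum_{x \in J} \mu(T[p + x], T[q + x]) . \]
For fixed $J$, this is symmetric and obeys the triangle inequality. Notice also that $D_J(p + \sigma, q + \sigma) = D_{J + \sigma}(p, q)$.

A \emph{pair at scale $\ell$} is a pair $e = (p, q)$ of positions whose \emph{contexts} $T[p - 2\ell..p + 3\ell)$ and $T[q - 2\ell..q + 3\ell)$ lie within $T$. Its \emph{inner} and \emph{outer} distances are
\[ \inn(e) = D_{[0..\ell)}(p, q) \qquad \mbox{and} \qquad \out(e) = D_{[-2\ell..3\ell)}(p, q) , \]
so $\inn(e) \leq \out(e)$. Both appear only in the analysis, until we reach scale 1. To \emph{relocate} a pair, we apply Lemma~\ref{lem:blocks} to each of its two contexts and move $p$ and $q$ with them. This changes neither distance. Afterwards, $p$ and $q$ lie in a union of at most $g$ blocks of $5\ell$ positions each, one around each boundary.

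Let $K$ be a positive integer, to be chosen later. We divide the positions of $T$ into consecutive \emph{cells} of width $c = \max(1, \lfloor \ell / (2K) \rfloor)$. Two positions in the same cell differ by at most $\ell / (2K)$. Since $c \geq \ell / (4K)$, each block meets at most $5\ell / c + 2 \leq 22 K$ cells. Therefore, any collection of relocated pairs forms a multigraph, possibly with loops, on at most $22 g K$ cells.

Suppose $\ell$ is even and $e_1, \ldots, e_h$ is a trail in this multigraph with $h \leq K$. That is, the edges are distinct and can be oriented as $e_j = (p_j, q_j)$ so that $q_j$ and $p_{j + 1}$ are in the same cell. We slide each pair until it starts exactly where the preceding one ends, by setting
\[ \sigma_1 = 0 \qquad \mbox{and} \qquad \sigma_{j + 1} = \sigma_j + q_j - p_{j + 1} . \]
The \emph{shortcut} of the trail is $(p_1, q_h + \sigma_h)$.

For example, suppose the cells have width 10 and the trail is $(100, 207)$, $(205, 330)$, $(333, 102)$. The shifts are $0$, $2$ and $-1$, so the pairs become $(100, 207)$, $(207, 332)$, $(332, 101)$, and the shortcut is $(100, 101)$. The trail returns to the cell where it started, but its shortcut is not trivial. If the three pairs have few mismatches, then the text near position 100 must be close to itself shifted by one character.

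Sliding a pair moves some mismatches into its window and others out, which is why we keep track of two distances. Let
\[ J_0 = [-\ell / 2..3\ell / 2) \qquad \mbox{and} \qquad J_1 = [-3\ell / 2..5\ell / 2) . \]

\begin{lemma} \label{lem:shortcut}
If $(p, q)$ is the shortcut of $e_1, \ldots, e_h$, then $p + J_1$ and $q + J_1$ lie within $T$ and
\[ D_{J_1}(p, q) \leq \sum_{i} \out(e_i) . \]
Moreover, for every $j$,
\[ D_{J_0}(p, q) \geq \inn(e_j) - \sum_{i \neq j} \out(e_i) . \]
\end{lemma}

\begin{proof}
Let $x_0 = p_1$ and $x_i = q_i + \sigma_i$. Then $(x_{i - 1}, x_i) = (p_i + \sigma_i, q_i + \sigma_i)$ and $(p, q) = (x_0, x_h)$. Each step changes the shift by at most $\ell / (2K)$, so $|\sigma_i| \leq \ell / 2$ and
\[ [0..\ell) \subseteq J_0 + \sigma_i \subseteq J_1 + \sigma_i \subseteq [-2\ell..3\ell) . \]
It follows that every $x_i + J_1$ lies within $T$, and that
\[ \inn(e_i) \leq D_{J_0}(x_{i - 1}, x_i) \leq D_{J_1}(x_{i - 1}, x_i) \leq \out(e_i) . \]
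The first bound is now the triangle inequality for $D_{J_1}$ along $x_0, \ldots, x_h$. For the second, we apply the triangle inequality for $D_{J_0}$ along $x_{j - 1}, \ldots, x_0, x_h, \ldots, x_j$, which gives $\inn(e_j) \leq D_{J_0}(p, q) + \sum_{i \neq j} \out(e_i)$.
\end{proof}

\section{Coarse approximation in compressed time} \label{sec:coarse}

Let $u$ and $v$ be strings of the same length $m \leq n$, given by SLPs of height $\Oh(\log n)$, and let $d = \dist(u, v)$. We now show how to estimate $d$ to within a factor of $n^{o(1)}$. Let $\mathcal{W}$ be the set of powers of 2 between $(nU)^{-3}$ and $(nU)^3$, and let $\lambda = |\mathcal{W}| = \Oh(\log n)$. We set
\[ H = \left\lceil \sqrt{\log n / \log \log n} \right\rceil, \qquad B = 2^{\lceil (\log n) / H \rceil}, \qquad \Lambda = 100 H \lambda, \qquad \alpha = (16 \Lambda)^H . \]
Let $R$ be the smallest power of 2 that is at least $1280 H \alpha$, and let $K = 4 B \lambda R$. Notice that $n \leq B^H \leq 2^H n$ and that $B$, $\alpha$, $R$ and $K$ are all $\overhead$. We can assume that $n$ is large enough that $\alpha \leq n$, since otherwise $n$ is bounded by a constant.

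For $\ell = B^H$ and an arbitrary character $a$, let
\[ T = a^{2\ell}\, u\, a^{3\ell - m}\ a^{2\ell}\, v\, a^{3\ell - m} , \]
and let $g$ be the number of rules in the resulting SLP for $T$. We maintain a list $P$ of pairs at a common scale, each pair $e$ having a positive weight $w_e$. We write
\[ \In(P) = \sum_{e \in P} w_e\, \inn(e) \qquad \mbox{and} \qquad \Out(P) = \sum_{e \in P} w_e\, \out(e) . \]
Initially the scale is $B^H$ and $P$ contains only the pair $(2\ell, 7\ell)$, with weight 1. Because of the padding, $\In(P) = \Out(P) = d$.

The algorithm has $H$ \emph{stages}. Each turns a list $P$ at scale $\ell$ into a list $P'$ at scale $\ell' = \ell / B$. We first relocate every pair in $P$. Then, for each $W \in \mathcal{W}$, we perform $R$ independent \emph{rounds} with parameter $W$, as follows.
\begin{enumerate}
\item We sample each $e \in P$ with $w_e \leq W$ independently, with probability $w_e / W$.
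\item We partition the sampled edges into at most $22 g K$ trails. To do this, in each connected component we join the vertices of odd degree in twos by temporary edges, find an Euler tour and delete the temporary edges. A component yields at most as many trails as it has vertices.
\item We cut each trail into pieces of $K$ edges, of which the last may be shorter, and compute the shortcut of every piece.
\item For each shortcut $(p, q)$ we add to $P'$ its $2B$ \emph{children} $(p + x, q + x)$, for $x = -\ell / 2,\ -\ell / 2 + \ell',\ \ldots,\ 3\ell / 2 - \ell'$. Each child has weight $W / R$.
\end{enumerate}
The children's inner windows tile $J_0$. Since $B \geq 2$, their outer windows are contained in $J_1$, so the children are pairs at scale $\ell'$; these windows cover no offset more than five times. Summing over the children $f$ of $(p, q)$, therefore,
\begin{equation} \label{eq:children}
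\sum_f \inn(f) = D_{J_0}(p, q) \qquad \mbox{and} \qquad \sum_f \out(f) \leq 5\, D_{J_1}(p, q) .
\end{equation}
After the last stage the scale is 1, and we compute $\In(P)$ by extracting two characters for each pair. We return $16^H\, \In(P)$.

\begin{lemma} \label{lem:time}
The list never contains more than $22 g K^2$ pairs, and the algorithm takes $g \cdot \overhead$ time.
\end{lemma}

\begin{proof}
A round produces at most $22 g K + |P| / K$ shortcuts, and there are $\lambda R$ rounds in a stage. Since $2 B \lambda R = K / 2$,
\[ |P'| \leq \frac{K}{2} \left( 22 g K + \frac{|P|}{K} \right) = \frac{22 g K^2 + |P|}{2} , \]
and the first claim follows by induction. Relocating the pairs and numbering their cells by sorting takes $\Oh(\log n)$ time per pair, as does the final extraction. Apart from writing $P'$, each round takes $\Oh(g K^2)$ time; all the sampling probabilities are powers of 2 and at least $n^{-\Oh(1)}$. The total is $\Oh(H g K^2 (\lambda R + \log n))$.
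\end{proof}

The danger is that mismatches on a trail cancel, so that its shortcut shows none of them. The next lemma says that every pair has a sampling rate at which this is unlikely.

\begin{lemma} \label{lem:stage}
Suppose that, at the start of a stage,
\[ 16^{-H} \leq \In(P) \qquad \mbox{and} \qquad \Out(P) \leq \alpha \cdot \min(\In(P),\, nU) . \]
Then, with probability at least $1 - 1 / (10 H)$,
\[ \In(P') \geq \In(P) / 16 \qquad \mbox{and} \qquad \Out(P') \leq \Lambda \cdot \Out(P) . \]
\end{lemma}

\begin{proof}
We write $\In$ and $\Out$ for $\In(P)$ and $\Out(P)$. In a round with parameter $W$, the expected sum of the sampled pairs' outer distances is at most $\Out / W$. Each sampled pair belongs to exactly one piece. By Lemma~\ref{lem:shortcut} and~(\ref{eq:children}), the round's expected contribution to $\Out(P')$ is at most $5 (W / R) (\Out / W) = 5\, \Out / R$. Summing over the rounds, the expectation of $\Out(P')$ is at most $5 \lambda\, \Out$. By Markov's inequality, $\Out(P') > \Lambda \cdot \Out$ with probability at most $1 / (20 H)$.

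For the lower bound, consider a pair $e \in P$ with $\inn(e) > 0$, so that $1 \leq \inn(e) \leq 2^H n U$. Let $W_e$ be the power of 2 satisfying
\[ \frac{4\, \Out}{\inn(e)} \leq W_e < \frac{8\, \Out}{\inn(e)} . \]
Since $32^H \leq \alpha \leq n$, our hypotheses give $1 / (n^2 U) \leq W_e \leq 8 n^2 U$, so $W_e \in \mathcal{W}$. Since $w_e\, \inn(e) \leq \Out$, we also have $w_e \leq W_e$.

We say that $e$ \emph{wins} a round if the round has parameter $W_e$, $e$ is sampled, and the outer distances of all the other sampled pairs sum to at most $\inn(e) / 2$. That sum is independent of whether $e$ is sampled, and its expectation is at most $\Out / W_e \leq \inn(e) / 4$. By Markov's inequality, $e$ wins each of the $R$ rounds with parameter $W_e$ with probability at least
\[ \frac{w_e}{2 W_e} \geq \frac{w_e\, \inn(e)}{16\, \Out} . \]
Two pairs $e$ and $f$ cannot win the same round, because then $\inn(f) \leq \out(f) \leq \inn(e) / 2$ and, symmetrically, $\inn(e) \leq \inn(f) / 2$. Therefore, if $X$ is the number of rounds that have a winner, then
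\[ \mathrm{E}[X] \geq \frac{R\, \In}{16\, \Out} \geq \frac{R}{16 \alpha} \geq 80 H . \]
The rounds are independent, so the variance of $X$ is at most $\mathrm{E}[X]$. By Chebyshev's inequality, $X < \mathrm{E}[X] / 2$ with probability at most $4 / \mathrm{E}[X] \leq 1 / (20 H)$.

Suppose $e$ wins a round. However the sample is split into trails, Lemma~\ref{lem:shortcut} shows that the shortcut $(p, q)$ of the piece containing $e$ has $D_{J_0}(p, q) \geq \inn(e) / 2$. By~(\ref{eq:children}), its children contribute at least $(W_e / R)\, \inn(e) / 2 \geq 2\, \Out / R$ to $\In(P')$. No contribution is negative so, whenever $X \geq \mathrm{E}[X] / 2$,
\[ \In(P') \geq \frac{2\, \Out}{R} \cdot \frac{R\, \In}{32\, \Out} = \frac{\In}{16} . \qedhere \]
\end{proof}

\begin{theorem} \label{thm:coarse}
Given two strings $u$ and $v$ of the same length at most $n$, as SLPs with $r$ rules in total and height $\Oh(\log n)$, in $r \cdot \overhead$ time we can compute a number that, with probability at least $9/10$, is between $\dist(u, v)$ and $\alpha \cdot \dist(u, v)$, where $\alpha = \overhead$.
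\end{theorem}

\begin{proof}
Since $g = r + \Oh(\log n)$, the time bound follows from Lemma~\ref{lem:time}. If $d = 0$ then, by Lemma~\ref{lem:shortcut} and~(\ref{eq:children}), every pair we create has outer distance 0, and we return 0.

Otherwise $1 \leq d \leq nU$. We claim that, with probability at least $1 - j / (10 H)$, the list after $j$ stages satisfies
\[ d / 16^j \leq \In(P) \leq \Out(P) \leq \Lambda^j d . \]
This is true for $j = 0$. For $j < H$ these inequalities imply the hypotheses of Lemma~\ref{lem:stage}, which gives the claim for $j + 1$. Taking $j = H$, we have $d \leq 16^H\, \In(P) \leq (16 \Lambda)^H d = \alpha d$ with probability at least $9/10$.
\end{proof}

\section{Accurate approximation} \label{sec:accurate}

Shortcuts distort the distance, so we do not use them for the final answer. Instead, we use Theorem~\ref{thm:coarse} to guide a search for real mismatches. The following lemma is a version of the standard importance-sampling argument, in the spirit of~\cite{SJ89}; we include a proof for completeness.

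\begin{lemma} \label{lem:boost}
Suppose each position $i < n$ has a non-negative integer cost $c(i) \leq n^{\Oh(1)}$, and let $c(I)$ be the total cost of an interval $I$. Suppose that in time $\tau$ we can compute any single cost exactly, and can compute for any interval $I$ an estimate that lies between $c(I)$ and $\beta\, c(I)$ with probability at least $9/10$, where $1 \leq \beta \leq n^{\Oh(1)}$. Then, for $1 / n \leq \epsilon \leq 1$, in $\Ot(\tau \beta / \epsilon^2)$ expected time we can compute a $(1 \pm \epsilon)$-approximation of the total cost with probability at least $4/5$.
\end{lemma}

\begin{proof}
We append positions of cost 0 until there are $2^L$ of them, where $L = \lceil \log n \rceil$. Let $C$ be the total cost and let $M$ be the smallest power of 2 that is at least $40 \beta L / \epsilon^2$. We keep a list of at most $M$ intervals with weights $w(I)$, initially just the whole range with weight 1, and we repeat the following step $L$ times.

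We replace every interval by its two halves, which inherit its weight. For each half $I$ we take the median of $\Oh(\log n)$ independent estimates, replace it by 0 if it is less than 1, and otherwise round it up to a power of 2. Call the result $Z(I)$, and let $S = \sum_I w(I) Z(I)$. If $S = 0$, then we stop and return 0. Otherwise we draw $M$ intervals independently, choosing $I$ with probability $w(I) Z(I) / S$ and giving it the new weight $S / (M Z(I))$. These form the new list. After $L$ steps the intervals are single positions, and we compute and return $\sum_I w(I) c(I)$.

We compute at most $2 M L = n^{\Oh(1)}$ values $Z(I)$ so, with probability at least $9/10$, they all satisfy $c(I) \leq Z(I) \leq 2 \beta\, c(I)$. We analyze an ideal process in which any value violating these bounds is replaced by one satisfying them; it agrees with the algorithm with probability at least $9/10$.

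Let $Y_j = \sum_I w(I) c(I)$ after $j$ steps, taking $Y_j = 0$ if we have stopped. Then $Y_0 = C$, and halving the intervals does not change this sum. Given the list and the values $Z(I)$, the variable $Y_{j + 1}$ is the average of $M$ independent copies of $S\, c(I) / Z(I)$. Each copy has expectation $Y_j$ and lies between 0 and $S \leq 2 \beta Y_j$, so its variance is at most $2 \beta Y_j^2$. Hence $\mathrm{E}[Y_L] = C$ and
\[ \mathrm{E}[Y_L^2] \leq (1 + 2 \beta / M)^L\, C^2 \leq e^{\epsilon^2 / 20}\, C^2 \leq (1 + \epsilon^2 / 10)\, C^2 . \]
By Chebyshev's inequality, $|Y_L - C| > \epsilon C$ with probability at most $1/10$.

We use $\Oh(M L \log n)$ estimates. Because we divide only by powers of 2, all weights are dyadic rationals with $\Oh(\log^2 n)$ bits, so each arithmetic operation and each draw takes polylogarithmic expected time.
\end{proof}

Now suppose we are given compressed strings $s$ and $t$ of length $n$. We build SLPs for them with $\Oh(z \log n)$ rules and height $\Oh(\log n)$, and set $c(i) = \mu(s[i], t[i])$. We can compute a single cost in $\Oh(\log n)$ time. For an interval $I$, adding $\Oh(\log n)$ rules gives SLPs for $s[I]$ and $t[I]$, so Theorem~\ref{thm:coarse} estimates $c(I)$ with $\beta = \alpha$ and $\tau = z \cdot \overhead$.

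We apply Lemma~\ref{lem:boost}, and abandon the computation if it takes more than ten times the bound on its expected time. This leaves a success probability of at least $7/10$. If $\epsilon < 1 / n$, then we have enough time to decompress both strings instead. Together, these observations prove the main theorem.

\begin{theorem} \label{thm:main}
Let $s$ and $t$ be strings of length $n$, given as LZ77 parses with $z$ phrases in total or as SLPs with $z$ rules in total, and let $0 < \epsilon \leq 1$. In
\[ z \cdot \overhead / \epsilon^2 \]
time we can compute a number that, with probability at least $2/3$, is between $1 - \epsilon$ and $1 + \epsilon$ times the Hamming distance between $s$ and $t$. The same is true of $\dist(s, t)$ for any metric on the alphabet that takes integer values at most $n^{\Oh(1)}$ and can be evaluated in constant time.
\end{theorem}

Taking the median of $\Oh(\log (1 / \delta))$ runs reduces the probability of error to $\delta$. Polylogarithmic factors are absorbed by the bound, so it does not depend on treating $\Oh(\log n)$-bit arithmetic as constant-time.

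Since Lemma~\ref{lem:boost} allows arbitrary costs, the result extends to collections. The \emph{median distance} of $k$ strings of equal length is the minimum, over all strings $u$ of that length, of the sum of their Hamming distances to $u$.

\begin{corollary}
Given $k \leq n^{\Oh(1)}$ strings of length $n$ as LZ77 parses with $z$ phrases in total, we can compute a $(1 \pm \epsilon)$-approximation of their median distance, with probability at least $2/3$, in $k z \cdot \overhead / \epsilon^2$ time.
\end{corollary}

\begin{proof}
The median distance is $\sum_i c(i)$, where $c(i)$ is $k$ minus the largest number of strings that agree at position $i$. Let $s_1$ be a string with the fewest phrases. The number of strings differing from $s_1$ at position $i$ is between $c(i)$ and $k\, c(i)$. To estimate $c(I)$, we add up estimates of the Hamming distances from $s_1[I]$ to the corresponding substrings of the other strings, each the median of $\Oh(\log k)$ applications of Theorem~\ref{thm:coarse}. This gives $\beta = k \alpha$ and, by our choice of $s_1$, $\tau = z \cdot \overhead$. We finish as for Theorem~\ref{thm:main}.
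\end{proof}

\section{Conclusions} \label{sec:conclusions}

Block graphs were designed to exploit the fact that one repetitive string has few blocks at each scale. We have shown that this fact, together with the triangle inequality, is enough to compare two such strings approximately in $z \cdot n^{o(1)}$ time, even though their aligned pairs of blocks need not repeat and exact comparison is \#P-complete. Our algorithm is randomized and its overhead is too large to be practical. It also does not run in time polynomial in $z$ and $\log n$, because each stage can lose a polylogarithmic factor. Whether there is a fully polynomial approximation scheme remains open, as does whether a similar bound can be achieved for edit distance.

\end{document}
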